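\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{bm}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\bC}{\bm{C}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathbf{id}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\graph}{graph}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\renewcommand{\d}{\,d}

\begin{document}

\title{Well-posedness of measure sweeping processes in regions with moving obstacles via Euler steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
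\maketitle

\begin{abstract}
\noindent
We give a short proof of the well-posedness theorem of Maltugueva and Pogodaev
for a crowd that follows a nonlocal vector field inside a moving
\(r\)-prox-regular region. Existence is obtained from the catching-up scheme by
averaging the reactions of the boundary. The velocity bound, the no-flux
condition and stability all follow from one elementary estimate for the Euler
step of a continuity equation. We use neither the theory of classical sweeping
processes, nor the superposition principle, nor differential calculus in the
Wasserstein space. The exponent in the original stability estimate turns out to
be too small; we prove the estimate with the optimal exponent.
\medskip

\noindent\textit{2020 Mathematics Subject Classification:} 35F10, 35R37, 49J53, 49Q22
\end{abstract}

\section{Introduction}

In macroscopic models a crowd is a probability measure transported by a vector
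field that depends on the measure itself. A wall or a moving obstacle changes
this field abruptly: an agent who touches it receives an additional velocity in
the normal direction. For a single agent this is Moreau's sweeping
process~\cite{Moreau}. Its counterpart for measures was introduced by Di Marino,
Maury and Santambrogio~\cite{DMS}, for convex regions and no drift.

Nonlocal drifts of gradient type were treated by Carrillo, Slep\v{c}ev and
Wu~\cite{CSW} in fixed prox-regular regions, and by Zhang~\cite{Zhang} in moving
regions with \(C^1\) boundary. Both papers build particle solutions with the
existence theory of perturbed sweeping processes and identify their limit as a
curve of maximal slope. Chhatoi, Tanwani and Henrion~\cite{CTH} studied convex
moving regions and local drifts by superposition, regularization and time
stepping. General Lipschitz nonlocal drifts in moving prox-regular regions are
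the subject of the theorem of Maltugueva and Pogodaev~\cite{MP}. Their proof
compares two interpolations of a splitting scheme by means of the
Benamou--Brenier functional. It also calls on the superposition principle, on
existence and velocity estimates for classical sweeping processes, and on the
formula for the derivative of the Wasserstein distance.

The purpose of this paper is to prove their theorem without any of these tools.

Let \(\bC(t)\subset\R^d\) be the region left free by the obstacles at time
\(t\in[0,T]\), and let \(\V(\mu)\) be the vector field that the agents wish to
follow when their distribution is \(\mu\). The perturbed measure sweeping process
is
\begin{equation}\label{eq:sp}
  \begin{cases}
    \partial_t\rho_t+\nabla\cdot(v_t\rho_t)=0,\\
    \V(\rho_t)(x)-v_t(x)\in N_{\bC(t)}(x),\\
    \spt\rho_t\subset\bC(t),
  \end{cases}
\end{equation}
where \(N\) stands for the proximal normal cone.

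\begin{definition}
A \textbf{solution} of~\eqref{eq:sp} is an absolutely continuous curve
\(\rho\colon[0,T]\to\mathcal P_2(\R^d)\) for which there is a Borel vector field
\(v\), called a \textbf{velocity} of the solution, such that the first line
of~\eqref{eq:sp} holds in distributions on \((0,T)\times\R^d\), the second for
a.e.\ \(t\) and \(\rho_t\)-a.e.\ \(x\), and the third for every \(t\).
\end{definition}

The only integrability asked of \(v\) is the local integrability with respect to
\(\rho_t\d t\) that gives the equation a meaning. The assumptions are those
of~\cite{MP}, with positive constants \(L\), \(M\), \(r\).
\begin{enumerate}
\item[\((\mathbf{A_1})\)] For all \(\mu,\nu\in\mathcal P_2(\R^d)\) and \(x,y\in\R^d\),
\[
  |\V(\mu)(x)|\le L,\qquad
  |\V(\mu)(x)-\V(\nu)(y)|\le L\big(|x-y|+W_2(\mu,\nu)\big).
\]
\item[\((\mathbf{A_2})\)] The sets \(\bC(t)\) are nonempty, compact and
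\(r\)-prox-regular, and \(d_H(\bC(t),\bC(s))\le M|t-s|\) for all \(t,s\in[0,T]\).
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume \((\mathbf{A_1})\) and \((\mathbf{A_2})\).
\begin{enumerate}
\item[\((1)\)] Each \(\theta\in\mathcal P_2(\R^d)\) with \(\spt\theta\subset\bC(0)\)
is the initial value of exactly one solution \(\rho\) of~\eqref{eq:sp}.
\item[\((2)\)] This solution is \((2L+M)\)-Lipschitz, and each of its velocities
satisfies \(|v_t(x)|\le 2L+M\) for a.e.\ \(t\) and \(\rho_t\)-a.e.\ \(x\).
\item[\((3)\)] Each of its velocities satisfies, for a.e.\ \(t\) and \(\rho_t\)-a.e.\ \(x\),
\begin{equation}\label{eq:noflux}
  \xi+\langle\eta,v_t(x)\rangle=0\qquad\forall(\xi,\eta)\in N_{\graph\bC}(t,x).
\end{equation}
\item[\((4)\)] Let \(\tilde\rho\) solve~\eqref{eq:sp} for a second map \(\tilde{\bC}\)
satisfying \((\mathbf{A_2})\). Put \(\bm r(t)=\frac12W_2^2(\rho_t,\tilde\rho_t)\) and
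\(\Delta(t)=d_H(\bC(t),\tilde{\bC}(t))\). Then, for every \(t\in[0,T]\),
\begin{equation}\label{eq:stab}
  \bm r(t)\le\Big(\bm r(0)+2(L+M)\int_0^t\Delta(s)\d s\Big)
  e^{\left(4L+\frac{2(L+M)}{r}\right)t}.
\end{equation}
\end{enumerate}
\end{theorem}

The statement differs from Theorem~1.2 of~\cite{MP} in two places. In~(3) we do
not assume that \(\graph\bC\) is prox-regular. In~(4) the constants are
different: \cite{MP} has the larger factor \(6L+2M\) before the integral and the
smaller exponent \(4L+\frac{3L+M}{2r}\). \emph{With that exponent the estimate is
false.} We show in Section~\ref{sec:sharp} that for \(d\ge2\) and all \(L,M,r\)
the exponent in~\eqref{eq:stab} cannot be lowered. The discrepancy can be traced
to Section~4 of~\cite{MP}, where \(\frac{3L+M}{2r}W_2^2\) is replaced by
\(\frac{3L+M}{4r}\bm r\) although \(W_2^2=2\bm r\). Correcting this step gives the
exponent \(4L+\frac{6L+2M}{r}\), and the estimate so corrected follows
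from~\eqref{eq:stab}. These remarks concern the arXiv version of~\cite{MP}; we
have not compared it with the journal version.

The proof rests on two short lemmas. Lemma~\ref{lem:ball} extends the inequality
satisfied by a proximal normal to points outside the set; it is a variant of an
inequality of Bounkhel and Thibault~\cite{BT}. It shows that the bounded
reactions of the boundary form a compact set with convex sections. Existence then
follows by recording the joint law of time, position and reaction along Moreau's
catching-up scheme, passing to the limit and taking the barycenter. This last
device is familiar from Young measures and from measure differential
equations~\cite{Piccoli,CSS}.

Lemma~\ref{lem:euler} says that Lipschitz test functions cannot distinguish
\(\rho_{t+h}\) from the Euler step \((\id+hv_t)_\sharp\rho_t\) up to \(o(|h|)\).
It is a weak counterpart of~\cite[Proposition~8.4.6]{AGS}, which concerns the
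minimal velocity of a curve. The weak form holds for every integrable velocity,
is proved with one explicit test function, and suffices for our purposes. Applied
to the distance from \(\bC(t+h)\), it gives~(2) and~(3). Applied to Kantorovich
potentials, it gives~(4), by the coupling argument
of~\cite[Theorem~8.4.7]{AGS} that is also used in~\cite{CSW,Zhang,MP}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} states the classical facts we need and proves the two
lemmas. A solution is constructed in Section~\ref{sec:existence}. The remaining
assertions of Theorem~\ref{thm:main} are established in Section~\ref{sec:cont}.
Section~\ref{sec:sharp} gives the example that shows the exponent to be optimal.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\begin{tabular}{p{.13\textwidth}p{.8\textwidth}}
\(K\) & the constant \(L+M\)\\
\(\mathcal P_2(\R^d)\) & probability measures on \(\R^d\) with finite second moment\\
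\(W_2\) & the Wasserstein distance: \(W_2^2(\mu,\nu)\) is the minimum of
\(\int|x-y|^2\d\Pi\) over plans \(\Pi\) with marginals \(\mu\) and \(\nu\)\\
\(F_\sharp\mu\) & the image of a measure \(\mu\) under a map \(F\)\\
\(d_S\), \(P_S\) & the distance from a closed set \(S\) and the nearest point map onto \(S\)\\
\(d_H\) & the Hausdorff distance\\
\(\Lip(g)\) & the Lipschitz constant of \(g\)
\end{tabular}

\subsection{Prox-regular sets}

\begin{definition}
Let \(S\) be a closed subset of a Euclidean space and \(x\in S\). The
\textbf{proximal normal cone} \(N_S(x)\) consists of the vectors \(n\) for which
there is \(c\ge0\) with \(\langle n,y-x\rangle\le c|y-x|^2\) for all \(y\in S\). The
set \(S\) is \textbf{\(r\)-prox-regular} if \(P_S\) is single-valued and continuous
on \(\{d_S<r\}\).
\end{definition}

The cone \(N_S(x)\) is convex. It contains \(z-x\) whenever \(x\) is a point of
\(S\) nearest to \(z\), as one sees by expanding \(|z-y|^2\ge|z-x|^2\). The only
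further fact we use is the classical exterior ball property
(see~\cite[Theorem~4.8]{Federer} or~\cite[Theorem~4.1]{PRT}): \emph{if \(S\) is
\(r\)-prox-regular and \(n\in N_S(x)\) is a unit vector, then the open ball with
center \(x+rn\) and radius \(r\) does not meet \(S\).}

\begin{lemma}\label{lem:ball}
Let \(S\subset\R^d\) be \(r\)-prox-regular and \(x\in S\). Then \(n\in N_S(x)\) if
and only if
\begin{equation}\label{eq:ball}
  \langle n,y-x\rangle\le|n|\Big(d_S(y)+\frac{|y-x|^2}{2r}\Big)\qquad\forall y\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Sufficiency is seen by taking \(y\in S\). For necessity we may assume \(|n|=1\).
Put \(a=|y-x-rn|\). The exterior ball property and the inequality \((r-a)^2\ge0\)
give
\[
  d_S(y)\ge r-a\ge\frac{r^2-a^2}{2r}=\langle n,y-x\rangle-\frac{|y-x|^2}{2r}.\qedhere
\]
\end{proof}

\subsection{Space of measures}

Let \(B\subset\R^d\) be a closed ball of diameter \(D\). We use two textbook facts
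about probability measures on \(B\); see~\cite[Chapters~1 and~5]{Santambrogio}.
First, they form a compact metric space for \(W_2\), in which convergence is weak
convergence. Second, Kantorovich duality holds: for any two such measures
\(\mu,\nu\) there are \(D\)-Lipschitz functions \(f,g\colon\R^d\to\R\) with
\begin{equation}\label{eq:dual}
  \frac12W_2^2(\mu,\nu)=\int f\d\mu+\int g\d\nu,\qquad
  f(x)+g(y)\le\frac12|x-y|^2\quad\forall x,y\in B.
\end{equation}
(The potentials are \(D\)-Lipschitz on \(B\) because the cost is, and are extended
to \(\R^d\) by composing with \(P_B\).)

\begin{lemma}\label{lem:euler}
Let \((\rho_t)_{t\in[0,T]}\) be a weakly continuous curve of probability measures
on \(B\). Let \(v\) be a Borel vector field, locally integrable with respect to
\(\rho_t\d t\), such that \(\partial_t\rho_t+\nabla\cdot(v_t\rho_t)=0\) in
distributions on \((0,T)\times\R^d\). Then, for a.e.\ \(t\),
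\[
  \omega_t(h):=\sup_{\Lip(g)\le1}
  \Big|\int g\d\rho_{t+h}-\int g\big(x+hv_t(x)\big)\d\rho_t(x)\Big|=o(|h|)
  \qquad\text{as }h\to0.
\]
\end{lemma}

\begin{proof}
The claim is local in time, so we may assume \(v\in L^1(\rho_t\d t)\). By the
equation, for any smooth \(\phi\) the continuous function
\(s\mapsto\int\phi(s,\cdot)\d\rho_s\) has the distributional derivative
\(\int(\partial_s\phi+\langle\nabla\phi,v_s\rangle)\d\rho_s\), and hence is a
primitive of it.

By mollification it is enough to take the supremum over smooth \(g\). Fix
\(w\in C_c^\infty(\R^{1+d};\R^d)\), put \(e(s)=\int|v_s-w_s|\d\rho_s\), and choose
\[
  \phi(s,x)=g\big(x+(t+h-s)\,w_s(x)\big).
\]
Then \(\phi(t+h,\cdot)=g\), while \(\phi(t,x)\) differs from \(g(x+hv_t(x))\) by at
most \(|h|\,|v_t(x)-w_t(x)|\). For \(s\) between \(t\) and \(t+h\),
\begin{align*}
  \big|\partial_s\phi+\langle\nabla\phi,v_s\rangle\big|
  &\le\big|v_s-w_s+(t+h-s)(\partial_sw_s+D_xw_s\,v_s)\big|\\
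  &\le|v_s-w_s|+|h|\,\Lip(w)\,(1+|v_s|).
\end{align*}
Integrating, we get
\[
  \frac{\omega_t(h)}{|h|}\le e(t)+\frac1h\int_t^{t+h}e(s)\d s
  +\Lip(w)\Big|\int_t^{t+h}\!\!\int(1+|v_s|)\d\rho_s\d s\Big|.
\]
Thus \(\limsup_{h\to0}\omega_t(h)/|h|\le2e(t)\) at every Lebesgue point of \(e\).
Now let \(w\) run through a sequence converging to \(v\) in \(L^1(\rho_t\d t)\).
Then \(e\to0\) in \(L^1(0,T)\), and so almost everywhere along a subsequence.
\end{proof}

\section{Existence}\label{sec:existence}

Fix a closed ball \(B\) containing all the sets \(\bC(t)\), and put
\[
  \mathcal N=\big\{(t,x,n)\;\colon\;t\in[0,T],\ x\in\bC(t),\ n\in N_{\bC(t)}(x),\ |n|\le K\big\}.
\]
The function \((t,y)\mapsto d_{\bC(t)}(y)\) is continuous, so by
Lemma~\ref{lem:ball} this set is defined by closed conditions. Hence
\(\mathcal N\) is compact. Its sections at fixed \((t,x)\) are convex.

\subsection{The catching-up scheme}

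Take an integer \(m\) so large that \(\tau=T/m\) satisfies \(K\tau<r\), and let
\(t_k=k\tau\). Starting from \(X_0=\id\), define continuous maps
\(X_k\colon\bC(0)\to\bC(t_k)\) and measures \(\mu_k=(X_k)_\sharp\theta\) by
\[
  Y_k=X_{k-1}+\tau\V(\mu_{k-1})(X_{k-1}),\qquad
  X_k=P_{\bC(t_k)}(Y_k),\qquad k=1,\dots,m.
\]
The projection is well defined because \(d_{\bC(t_k)}(Y_k)\le M\tau+L\tau<r\). By
the same bound, the reaction \(n_k=(Y_k-X_k)/\tau\) satisfies
\begin{equation}\label{eq:step}
  (t_k,X_k,n_k)\in\mathcal N,\qquad
  X_k-X_{k-1}=\tau\big(\V(\mu_{k-1})(X_{k-1})-n_k\big).
\end{equation}
In particular \(|X_k-X_{k-1}|\le(2L+M)\tau\). Let \(X^\tau_t\) be the piecewise
affine interpolation in time with \(X^\tau_{t_k}=X_k\), and set
\[
  \rho^\tau_t=(X^\tau_t)_\sharp\theta,\qquad
  \sigma^\tau=\tau\sum_{k=1}^m(t_k,X_k,n_k)_\sharp\theta.
\]
The \(\rho^\tau\) are \((2L+M)\)-Lipschitz curves of probability measures on \(B\),
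and the \(\sigma^\tau\) are measures of mass \(T\) on \(\mathcal N\). By the
Arzel\`a--Ascoli theorem and weak compactness, along a sequence \(\tau\to0\) we
have
\[
  \sup_tW_2(\rho^\tau_t,\rho_t)\to0,\qquad\sigma^\tau\rightharpoonup\sigma,
\]
where \(\rho\) is a \((2L+M)\)-Lipschitz curve with \(\rho_0=\theta\) and \(\sigma\)
is a measure on \(\mathcal N\).

\subsection{Passage to the limit}

\begin{proposition}\label{prop:exist}
The curve \(\rho\) is a solution of~\eqref{eq:sp}.
\end{proposition}

\begin{proof}
\textbf{1.} We have \(\int d_{\bC(t)}\d\rho^\tau_t\le(2L+2M)\tau\) for every \(t\).
Hence \(\spt\rho_t\subset\bC(t)\).

\textbf{2.} For continuous \(\psi=\psi(t,x)\), the sums
\(\int\psi\d\sigma^\tau=\tau\sum_k\int\psi(t_k,\cdot)\d\rho^\tau_{t_k}\) converge to
\(\int_0^T\!\int\psi\d\rho_t\d t\). So the \((t,x)\)-marginal of \(\sigma\) is
\(\rho_t\d t\). Disintegrate \(\sigma\) over this marginal into probability
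measures \(\sigma_{t,x}\), and define
\[
  v_t(x)=\V(\rho_t)(x)-\int n\d\sigma_{t,x}(n).
\]
For a.e.\ \(t\) and \(\rho_t\)-a.e.\ \(x\), the measure \(\sigma_{t,x}\) is carried
by the section of \(\mathcal N\) at \((t,x)\). This section is compact and convex,
so it contains the barycenter of \(\sigma_{t,x}\). This is the normal cone
condition.

\textbf{3.} Let \(\phi\in C_c^\infty((0,T)\times\R^d)\). By \((\mathbf{A_1})\), the
difference \(\V(\mu_{k-1})(X_{k-1})-\V(\rho_{t_k})(X_k)\) tends to zero with
\(\tau\), uniformly in \(k\) and on \(\bC(0)\). Taylor's formula at \((t_k,X_k)\)
and~\eqref{eq:step} therefore give
\begin{align*}
  0&=\sum_{k=1}^m\int\big[\phi(t_k,X_k)-\phi(t_{k-1},X_{k-1})\big]\d\theta\\
   &=\int_{\mathcal N}\big[\partial_t\phi+\langle\nabla\phi,\V(\rho_t)(x)-n\rangle\big]
     \d\sigma^\tau(t,x,n)+o(1).
\end{align*}
The last integrand is continuous on \(\mathcal N\) and affine in \(n\). Letting
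\(\tau\to0\) and integrating out \(n\), we obtain
\(\int_0^T\!\int(\partial_t\phi+\langle\nabla\phi,v_t\rangle)\d\rho_t\d t=0\).
\end{proof}

\section{Continuous dependence}\label{sec:cont}

We begin with the pointwise properties of an arbitrary solution.

\begin{lemma}\label{lem:velocity}
Let \(\rho\) be a solution of~\eqref{eq:sp} with velocity \(v\). Then, for a.e.\
\(t\) and \(\rho_t\)-a.e.\ \(x\), condition~\eqref{eq:noflux} holds and
\[
  |\V(\rho_t)(x)-v_t(x)|\le K,\qquad |v_t(x)|\le2L+M.
\]
\end{lemma}

\begin{proof}
\textbf{1.} The function \(g=d_{\bC(t+h)}\) is \(1\)-Lipschitz and vanishes on
\(\spt\rho_{t+h}\). So Lemma~\ref{lem:euler} gives, for a.e.\ \(t\),
\[
  \int\frac{d_{\bC(t+h)}(x+hv_t(x))}{|h|}\d\rho_t(x)\to0\qquad\text{as }h\to0.
\]
Apply Fatou's lemma along \(h=1/j\) and along \(h=-1/j\). For \(\rho_t\)-a.e.\ \(x\)
and for either sign, we find numbers \(h_j\to0\) of that sign and vectors
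\(u_j\to v_t(x)\) such that
\begin{equation}\label{eq:tangent}
  x+h_ju_j\in\bC(t+h_j).
\end{equation}
Fix such a point \((t,x)\) at which also \(x\in\bC(t)\) and
\(n:=\V(\rho_t)(x)-v_t(x)\in N_{\bC(t)}(x)\).

\textbf{2.} Let \((\xi,\eta)\in N_{\graph\bC}(t,x)\). By~\eqref{eq:tangent} and the
definition of a proximal normal, \(h_j(\xi+\langle\eta,u_j\rangle)\le O(h_j^2)\).
Dividing by \(|h_j|\) and using both signs, we get~\eqref{eq:noflux}.

\textbf{3.} Take \(h_j<0\) and \(y=x+h_ju_j\). By~\eqref{eq:tangent},
\(d_{\bC(t)}(y)\le M|h_j|\), so Lemma~\ref{lem:ball} yields
\(h_j\langle n,u_j\rangle\le M|n||h_j|+O(h_j^2)\). Hence
\(-\langle n,v_t(x)\rangle\le M|n|\), and
\[
  |n|^2=\langle n,\V(\rho_t)(x)\rangle-\langle n,v_t(x)\rangle\le(L+M)|n|.
\]
Thus \(|n|\le K\) and \(|v_t(x)|\le L+K=2L+M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{1.} We first prove~(4) for any two solutions \(\rho\), \(\tilde\rho\), with
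velocities \(v\), \(\tilde v\). Let \(B\) be a closed ball, of diameter \(D\), whose
interior contains all the sets \(\bC(s)\) and \(\tilde{\bC}(s)\). The function
\(\bm r\) is absolutely continuous, since both curves are and their distance is
bounded. Fix \(t\in(0,T)\) such that \(\dot{\bm r}(t)\) exists and such that the
normal cone condition and the conclusions of Lemmas~\ref{lem:euler}
and~\ref{lem:velocity} hold at \(t\) for both solutions. Almost every \(t\)
qualifies. Let \(\Pi\) be an optimal plan between \(\rho_t\) and \(\tilde\rho_t\).

For small \(h>0\), the points \(x+hv_t(x)\) and \(y+h\tilde v_t(y)\) lie in \(B\) for
\(\Pi\)-a.e.\ \((x,y)\). Take \(f,g\) as in~\eqref{eq:dual} for the pair
\(\rho_{t+h},\tilde\rho_{t+h}\). They depend on \(h\) but are always
\(D\)-Lipschitz, so by Lemma~\ref{lem:euler}
\begin{align*}
  \bm r(t+h)&=\int f\d\rho_{t+h}+\int g\d\tilde\rho_{t+h}
  =\int\big[f(x+hv_t(x))+g(y+h\tilde v_t(y))\big]\d\Pi+o(h)\\
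  &\le\frac12\int\big|x-y+h\big(v_t(x)-\tilde v_t(y)\big)\big|^2\d\Pi+o(h).
\end{align*}
Expanding the square, we obtain
\begin{equation}\label{eq:rdot}
  \dot{\bm r}(t)\le\int\langle v_t(x)-\tilde v_t(y),x-y\rangle\d\Pi.
\end{equation}

\textbf{2.} Write \(v_t=\V(\rho_t)-n\) and \(\tilde v_t=\V(\tilde\rho_t)-\tilde n\). For
\(\Pi\)-a.e.\ \((x,y)\), the vectors \(n(x)\in N_{\bC(t)}(x)\) and
\(\tilde n(y)\in N_{\tilde{\bC}(t)}(y)\) have length at most \(K\), and the distances
\(d_{\bC(t)}(y)\) and \(d_{\tilde{\bC}(t)}(x)\) are at most \(\Delta(t)\). By
Lemma~\ref{lem:ball},
\[
  \langle n(x),y-x\rangle+\langle\tilde n(y),x-y\rangle\le2K\Delta(t)+\frac Kr|x-y|^2,
\]
and by \((\mathbf{A_1})\),
\[
  \langle\V(\rho_t)(x)-\V(\tilde\rho_t)(y),x-y\rangle
  \le L|x-y|^2+LW_2(\rho_t,\tilde\rho_t)\,|x-y|.
\]
The left-hand sides add up to the integrand in~\eqref{eq:rdot}. Since
\(\int|x-y|^2\d\Pi=2\bm r(t)\) and \(\int|x-y|\d\Pi\le W_2(\rho_t,\tilde\rho_t)\), we
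get
\[
  \dot{\bm r}(t)\le2K\Delta(t)+\Big(4L+\frac{2K}{r}\Big)\bm r(t).
\]
Gr\"onwall's lemma now gives~\eqref{eq:stab}.

\textbf{3.} Taking \(\tilde{\bC}=\bC\) and \(\tilde\rho_0=\rho_0\)
in~\eqref{eq:stab} proves uniqueness. Together with
Proposition~\ref{prop:exist}, this gives~(1) and shows that the solution is the
\((2L+M)\)-Lipschitz curve of Section~\ref{sec:existence}. The rest of~(2), as
well as~(3), is contained in Lemma~\ref{lem:velocity}.
\end{proof}

\section{Optimality of the exponent}\label{sec:sharp}

\begin{example}[A disc pushing an agent]
Let \(d=2\) and let \(L,M,r>0\) be arbitrary. Set
\begin{gather*}
  \bC(t)=\tilde{\bC}(t)=(0,Mt)+\{x\;\colon\;r\le|x|\le2r\},\\
  \V(\mu)(x)=L(\sin s,-\cos s),\quad\text{where}\quad s=x_1+\int y_1\d\mu(y).
\end{gather*}
Assumption \((\mathbf{A_1})\) holds because the mean of a measure is
\(1\)-Lipschitz for \(W_2\). Assumption \((\mathbf{A_2})\) holds because the
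projection onto the annulus is single-valued and continuous away from its center,
which lies at distance \(r\) from it.

Let \(\alpha=\alpha_\epsilon(t)\) solve
\[
  r\dot\alpha=L\sin(\alpha+2r\sin\alpha)+M\sin\alpha,\qquad\alpha(0)=\epsilon.
\]
Put \(u(\alpha)=(\sin\alpha,\cos\alpha)\) and
\(\gamma_\epsilon(t)=(0,Mt)+ru(\alpha_\epsilon(t))\), a point of the inner circle of
\(\bC(t)\). For \(\mu=\delta_{\gamma_\epsilon}\) and \(x=\gamma_\epsilon\) we have
\(s=2r\sin\alpha\). Resolving in the orthonormal basis \(u(\alpha),u'(\alpha)\), we
find that the equation for \(\alpha\) cancels the tangential component:
\[
  \V(\delta_{\gamma_\epsilon})(\gamma_\epsilon)-\dot\gamma_\epsilon
  =-\big(L\cos(\alpha+s)+M\cos\alpha\big)\,u(\alpha).
\]
For small \(\epsilon\), the angle \(\alpha\) stays small on \([0,T]\). The right-hand
side then points to the center of the annulus, so it belongs to
\(N_{\bC(t)}(\gamma_\epsilon(t))\). Hence \(\rho_t=\delta_{\gamma_\epsilon(t)}\) and
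\(\tilde\rho_t=\delta_{\gamma_0(t)}\) are solutions of~\eqref{eq:sp}. For this pair,
\(\Delta\equiv0\) and \(\bm r(t)=2r^2\sin^2(\alpha_\epsilon(t)/2)\).

Linearizing the equation at its equilibrium \(\alpha_0\equiv0\) gives
\(\alpha_\epsilon(t)/\epsilon\to e^{(2L+(L+M)/r)t}\) as \(\epsilon\to0\). Therefore
\[
  \lim_{\epsilon\to0}\frac{\bm r(t)}{\bm r(0)}=e^{\left(4L+\frac{2(L+M)}{r}\right)t}
  \qquad\forall t\in[0,T].
\]
So~\eqref{eq:stab} fails with any smaller exponent, whatever factor stands before
the integral. In particular it fails with \(4L+\frac{3L+M}{2r}\). For \(d>2\) the
same solutions work if the annulus is replaced by a spherical shell and all
vectors are completed with zeros.
\end{example}

\end{document}
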